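\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\I}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sharp effective bounds for resonances]{Sharp effective bounds for resonances in potential scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the location and the number of resonances of $-\Delta+V$ in odd dimensions $d\geq3$ in terms of exponentially weighted Lebesgue norms of $V$. The resonance-free regions involve the exact weight $\e^{2(\im\lambda)_-|x|}$. The counting bounds hold in disks of every radius $r$. They involve the weight $\e^{2(1+\epsilon)r|x|}$, and their main term has the optimal order $\epsilon^{-d/2}$. For real potentials the only other term is the Cwikel--Lieb--Rozenblum integral $\int V_-^{d/2}$. For complex potentials such a bound is false, and we determine the optimal power of $\int|V|^q$ that replaces it, for every $q>d/2$ (up to a logarithm if $q=(d+1)/2$). This improves all parts of a theorem of Cuenin.
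\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting resonances}
Throughout, $d\geq3$ is odd and $V\in L^\infty_{\rm comp}(\R^d)$ is complex-valued. The resonances of $-\Delta+V$ are the poles of the continuation of $R_V(\lambda)=(-\Delta+V-\lambda^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ from $\im\lambda\gg1$ to $\C$. We write $n_V(r)$ for their number in $|\lambda|\leq r$, with multiplicity.

For a fixed potential, Zworski \cite{Zw} showed that $n_V(r)=O(r^d)$; see also \cite{Vo,DZ}. The best leading constant in terms of the support is studied in \cite{St,DV,Cun}, and super-exponentially decaying potentials in \cite{SBZ,Fro}. Bounds that are uniform in $V$ were obtained by Korotyaev \cite{Ko} in one dimension and by Frank, Laptev and Safronov \cite{FLS} for eigenvalues. For resonances in higher dimensions, the strongest such result known to us is due to Cuenin \cite[Thm.~1.1]{Cu}. In terms of the Lorentz norm $\|\cdot\|_{(d+1)/2,1/2}$, it says that resonances satisfy
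\begin{align}\label{Cu1}
|\lambda|\leq C_\epsilon\|\e^{2(1+\epsilon)(\im\lambda)_-|\cdot|}V\|_{(d+1)/2,1/2}^{(d+1)/2},
\end{align}
and that
\begin{align}\label{Cu2}
n_V(r)\leq C_\epsilon\big[\ln\big(C_\epsilon r^{-\frac2{d+1}}\|\e^{2(1+\epsilon)r|\cdot|}V\|_{(d+1)/2,1/2}\big)\big]^d
\end{align}
if $r\geq C\|V\|_{(d+1)/2}^{(d+1)/2}$. The theorem has parallel statements for the norm $R\|V\|_\infty$, where $\supp V\subset B_R$, and for $\|\langle\cdot\rangle^{1+\epsilon}V\|_\infty$. These lose a further factor $\langle\lambda R\rangle^\epsilon$ or $\langle\lambda\rangle^\epsilon$.

\subsection{Effective bounds}
We treat all these classes together. Let $(X,\sigma)$ be one of the pairs
\begin{align*}
X=L^p(\R^d),\quad\sigma=2-\tfrac dp\quad\big(\tfrac d2\leq p\leq\tfrac{d+1}2\big),\qquad\text{or}\qquad X=\mathcal B,\quad\sigma=1,
\end{align*}
where $\|V\|_{\mathcal B}:=\sum_{j\in\Z}2^j\|V\|_{L^\infty(2^j\leq|x|<2^{j+1})}$. Note that $\|V\|_{\mathcal B}\lesssim_\epsilon\|\langle\cdot\rangle^{1+\epsilon}V\|_\infty$, and that $\|V\|_{\mathcal B}\leq2R\|V\|_\infty$ if $\supp V\subset B_R$. For $r>0$ and $\epsilon\in(0,1]$ put
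\begin{align*}
M:=r^{-\sigma}\|\e^{2(1+\epsilon)r|\cdot|}V\|_X,\qquad L:=\ln(2+M).
\end{align*}

\begin{theorem}\label{main}
The following bounds hold with constants independent of $V$, $r$ and~$\epsilon$.

{\rm(a)} Every resonance $\lambda$ satisfies
\begin{align}\label{free}
|\lambda|^\sigma\lesssim\|\e^{2(\im\lambda)_-|\cdot|}V\|_X.
\end{align}

{\rm(b)} If $V$ is real, or more generally if $\im V$ does not change sign, then
\begin{align}\label{clr}
n_V(r)\lesssim\epsilon^{-d/2}L^d+\epsilon^{-1}\int(\re V)_-^{d/2}\,\rd x.
\end{align}

{\rm(c)} Let $V$ be arbitrary, $d/2<q<\infty$ and $Q:=r^{d-2q}\int|V|^q\,\rd x$. Then
\begin{align}\label{complex}
n_V(r)\lesssim\epsilon^{-d/2}L^d+\epsilon^{-1}\Gamma,\qquad
\Gamma:=\begin{cases}
Q^{1/(2q-d)},&q<(d+1)/2,\\
Q[\ln(2+Q)]^{q},&q=(d+1)/2,\\
Q,&q>(d+1)/2.
\end{cases}
\end{align}
One may also take $\Gamma=r^{-1}\|V\|_{(d+1)/2,1}^{(d+1)/2}$.
\end{theorem}

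\begin{corollary}\label{cor}
If $r^{2-d/q}\geq\|V\|_q$ for some $q\in(d/2,\infty]$, then $n_V(r)\lesssim\epsilon^{-d/2}L^d$. Moreover, there is $c>0$ such that $n_V(r)=0$ whenever $M\leq c$.
\end{corollary}

Part (a) and the corollary imply all six inequalities of \cite[Thm.~1.1]{Cu}. The gains are as follows.
\begin{enumerate}
\item The resonance-free regions have no $\epsilon$-loss, either in the weight or in the power of $\lambda$. For $X=L^p$, \eqref{free} extends Frank's eigenvalue bound \cite{Fr} to all resonances.
\item The Lorentz space $L^{(d+1)/2,1/2}$ is replaced by $L^{(d+1)/2}$, or by any $L^p$ down to the scale-invariant exponent $p=d/2$.
\item The refined bound \cite[Thm.~7.1]{Cu} gives the order $\epsilon^{-d}[\ln(2+M/\epsilon)]^d$ in \eqref{Cu2}. This becomes $\epsilon^{-d/2}[\ln(2+M)]^d$.
\item There is no condition on $r$. In \cite[Thm.~7.1]{Cu}, small radii cost a larger weight and a term $Q^2$ with $q=(d+1)/2$. Here the weight is unchanged, and the cost is $Q$ up to a logarithm. For real $V$ the cost is independent of $r$ and of $V_+$.
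\end{enumerate}

\subsection{Optimality}
\begin{theorem}\label{sharp}
{\rm(i)} There is a constant $C$ with the following property. For $r=1$, $\epsilon\in(0,1]$ and $L_0\geq C\ln(2/\epsilon)$ there is a potential $V\geq0$ with
\begin{align*}
\|V\|_1+\|V\|_\infty\leq1,\qquad L\leq L_0,\qquad n_V(1)\gtrsim\epsilon^{-d/2}L_0^d.
\end{align*}
Also, the factor $2$ in the weight in \eqref{free} cannot be lowered.

{\rm(ii)} Neither the integral in \eqref{clr} nor $\Gamma$ in \eqref{complex} can be replaced by $Q^\beta$ with $\beta<1$, for any $q\geq d/2$.

{\rm(iii)} For every $\eta\in(0,1)$ there is a constant $C_\eta$ such that, for a sequence of radii $r\to0$, there are complex potentials $V=V_r$ with
\begin{align*}
|V(x)|\leq C_\eta\langle x\rangle^{-4d}\e^{-4r|x|},\qquad n_V(r)\geq r^{\eta-1}.
\end{align*}
\end{theorem}

By (i), the $\epsilon$ in \eqref{Cu2} cannot be removed, unlike that in \eqref{Cu1}. In (iii), with $\epsilon=1$, we have $L=O(\ln(1/r))$, $\|V\|_{d/2}=O(1)$ and $Q=O(r^{d-2q})$. Thus \eqref{clr} is false for general complex potentials. Together with (ii), this also shows that the power $\max(1,1/(2q-d))$ of $Q$ in \eqref{complex} is optimal for every $q$. We leave open whether the logarithm in \eqref{complex} is needed, and whether the factor $\epsilon^{-1}$ in the second terms is optimal.

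The resonances in (iii) are eigenvalues. The example is therefore incompatible with the half-plane eigenvalue bound stated in an early version of \cite{BP}, a preprint whose current title announces a counterexample. What matters here is that the radius of the disk is comparable to the exponential decay rate of $V$.

\subsection{Overview of the proof}
As in \cite{Zw,Vo,Cu}, we count the zeros of a Fredholm determinant by Jensen's formula, and we use Stone's formula in the lower half plane. Three further arguments are needed.

First, we multiply the free resolvent on both sides by $\e^{-\I\lambda|x|}$. This factor is holomorphic in $\lambda$, unimodular for real $\lambda$, and cancels the exponential growth in the lower half plane. The Phragm\'en--Lindel\"of principle then extends real-axis estimates without loss. Galkowski and Smith \cite[Sect.~5]{GS} use this principle for compactly supported cutoffs, with a loss governed by the diameter; the point here is to let the factor depend on $x$. The two-constants theorem similarly improves the decay $\exp(-c\epsilon k^{1/(d-1)})$ of singular values in \cite{Cu} to $\exp(-c\sqrt\epsilon\,k^{1/(d-1)})$.

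Second, we need a lower bound for the determinant inside the disk. For (b) we normalize it at a point where $R_V$ is bounded, in the spirit of black box scattering \cite{SZ,Vo}. For (c) a harmonic barrier carries a lower bound from high to low frequencies.

Third, for Theorem \ref{sharp}(iii) we construct a highly degenerate zero-energy state, and then solve an interpolation problem for a small tail of the potential. The use of the null direction $x_1+\I x_2$ is suggested by \cite{Ch}. Creating many eigenvalues by means of a tail goes back to Pavlov \cite{Pa}.

\subsection{Outline of the paper}
Section \ref{s2} lists the known results we use. Sections \ref{s3} and \ref{s4} treat the resolvent and the extension operator at complex frequencies. Determinants are estimated in Section \ref{s5}, and Theorem \ref{main} is deduced in Section \ref{s6}. The appendices prove Theorem \ref{sharp}.

\subsection*{Notation}
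The constants $c,C>0$ and those implied by $\lesssim$ depend only on $d,p,q$, unless stated otherwise. We write $B_R=\{|x|<R\}$, $\langle x\rangle=2+|x|$ and $t_\pm=\max(\pm t,0)$. The bilinear pairing is $(f,g)=\int fg$, and $A^t$ is the corresponding transpose.

\section{Preliminaries}\label{s2}

\subsection{Singular values}
See \cite{Si} for this subsection. Let $s_k(A)$ be the singular values of a compact operator and $\fS^q$ the Schatten classes. Fix an integer $m\geq d+1$, with $m\geq q$ in part (c), and put $\Phi(A):=\sum_k\ln(1+s_k(A)^m)$. If $A\in\fS^m$ and the compact operator $A'$ have the same nonzero eigenvalues, with multiplicities, Weyl's inequality gives
\begin{align}\label{weyl}
\ln|\det(I-(-A)^m)|\leq\Phi(A').
\end{align}
We have $\Phi(A+B)\lesssim\Phi(A)+\Phi(B)$ by Ky Fan's inequality, and $\Phi(A)\lesssim\|A\|_{\fS^q}^q$ for $q\leq m$. If $L\geq\ln2$ and $0<\eta\leq2$, then
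\begin{align}\label{expsum}
s_k(A)\leq\e^{CL}\exp\big(-c\sqrt\eta\,k^{\frac1{d-1}}\big)\ \text{ for all }k\quad\Longrightarrow\quad\Phi(A)\lesssim\eta^{-\frac{d-1}2}L^d.
\end{align}
Indeed, the $O((L/\sqrt\eta)^{d-1})$ terms with $c\sqrt\eta\,k^{1/(d-1)}\leq2CL$ are each $O(L)$, and the others sum to $O(\eta^{-(d-1)/2})$.

We use Cwikel's bound $s_k(f(1-\Delta)^{-1/2})\lesssim k^{-1/d}\|f\|_d$. We also use the Cwikel--Lieb--Rozenblum (CLR) bound: for real $U$, the operator $-\Delta+U$ has at most $C\int U_-^{d/2}$ negative eigenvalues. Finally, let $q>d/2$, $\im\lambda>0$ and $v^2=V$. By the Kato--Seiler--Simon inequality, both $A=vR_0(\lambda)v$ and $A=R_0(\lambda)^{1/2}VR_0(\lambda)^{1/2}$ satisfy
\begin{align}\label{kss}
\|A\|_{\fS^q}^q\lesssim\|V\|_q^q\int\frac{\rd\xi}{|\xi^2-\lambda^2|^q}\lesssim\|V\|_q^q\,|\lambda|^{d-2q}\Big(\frac{\im\lambda}{|\lambda|}\Big)^{1-q}.
\end{align}

\subsection{The free resolvent}
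The kernel of $R_0(\lambda)$ at distance $s$ is
\begin{align}\label{kernel}
\e^{\I\lambda s}s^{-\frac{d-1}2}P_d(\lambda,1/s),
\end{align}
where $P_d$ is a homogeneous polynomial of degree $(d-3)/2$. For $g\in L^2(\mathbb S^{d-1})$ let $\E(\lambda)g(x):=\int\e^{\I\lambda x\cdot\omega}g(\omega)\,\rd\omega$. Stone's formula reads
\begin{align}\label{stone}
R_0(\lambda)-R_0(-\lambda)=a_d\lambda^{d-2}\E(\lambda)\E(-\lambda)^t,\qquad a_d\neq0;
\end{align}
see \cite[Sect.~3.1]{DZ}. For real $\lambda\neq0$ and $W\in L^\infty_{\rm comp}$,
\begin{align}\label{real}
\|WR_0(\lambda)W\|\lesssim|\lambda|^{-\sigma}\|W^2\|_X,\qquad
|\lambda|^{d-2+\sigma}\|W\E(\lambda)\|^2\lesssim\|W^2\|_X.
\end{align}
For $X=L^p$ the first bound is the Kenig--Ruiz--Sogge inequality \cite{KRS,Fr}. For $X=\mathcal B$ it follows by Cauchy--Schwarz from the homogeneous Agmon--H\"ormander estimate \cite{AH,PV}
\begin{align*}
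|\lambda|\sup_{R>0}R^{-1/2}\|R_0(\lambda)f\|_{L^2(B_R)}\lesssim\sum_{j\in\Z}2^{j/2}\|f\|_{L^2(2^j\leq|x|<2^{j+1})}.
\end{align*}
The second bound in \eqref{real} follows from the first and \eqref{stone}.

\subsection{Resonances as zeros}
Fix a measurable $v$ with $v^2=V$, and set $K(\lambda):=vR_0(\lambda)v$. This is an entire function with values in $\fS^m$, and
\begin{align}\label{resid}
R_V=R_0-R_0v(I+K)^{-1}vR_0,\qquad(I+K)^{-1}=I-vR_Vv.
\end{align}
The multiplicity of a resonance is the dimension of the span of the ranges of the polar Laurent coefficients of $R_V$ \cite[Sect.~3.2]{DZ}.

\begin{lemma}\label{mult}
Suppose that $T$ is entire with values in $\fS^m$ and $I+T=B(I+K)$ for a fixed invertible $B$. Then $\det(I-(-T)^m)$ has at least $n_V(r)$ zeros in $|\lambda|\leq r$.
\end{lemma}

\begin{proof}
We argue as in \cite[Thm.~3.26]{DZ}, using Gohberg--Sigal theory \cite[App.~C]{DZ}. Near $\lambda_1$, the operator $(I+K)^{-1}$ is a holomorphic term plus $\sum_j(\lambda-\lambda_1)^{-k_j}a_j(\lambda)\otimes b_j(\lambda)$. Here $a_j,b_j$ are holomorphic and $\sum k_j$ is the null multiplicity of $I+K$. By \eqref{resid}, the ranges in question lie in the span of the first $k_j$ Taylor coefficients of the functions $R_0va_j$. Null multiplicities add under products, and $I+T$ is a factor of $I-(-T)^m$. So the determinant vanishes to order at least $\sum k_j$.
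\end{proof}

\section{Resolvent estimate}\label{s3}

We use the Phragm\'en--Lindel\"of and two-constants theorems in the following form. Let $T$ be an operator-valued function, holomorphic in the upper or lower half plane, and continuous and polynomially bounded on its closure. If $\|T\|\leq A$ on $\R$, then $\|T\|\leq A$ everywhere. If in addition $\|T\|\leq A\e^{-\ell}$ on $[-a,a]$, then
\begin{align}\label{two}
\|T(\lambda)\|\leq A\exp\Big(-\frac\ell\pi\int_{-a}^a\frac{|\im\lambda|}{|\lambda-t|^2}\,\rd t\Big).
\end{align}

\begin{proposition}\label{res}
For all $\lambda\in\C$ we have $|\lambda|^\sigma\|K(\lambda)\|\lesssim\|\e^{2(\im\lambda)_-|\cdot|}V\|_X$.
\end{proposition}

\begin{proof}
For $\im\lambda\geq0$, apply the principle to $\mu^\sigma K(\mu)$, using \eqref{kernel} and \eqref{real}. For $\im\lambda<0$, put $W:=\e^{\I\lambda|x|}v$ and
\begin{align*}
T(\mu):=\mu^\sigma W\e^{-\I\mu|x|}R_0(\mu)\e^{-\I\mu|x|}W,\qquad\im\mu\leq0.
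\end{align*}
Since $|x-y|\leq|x|+|y|$, formula \eqref{kernel} and Schur's test show that $T$ is polynomially bounded. On $\R$ we have $\|T\|\lesssim\|W^2\|_X$ by \eqref{real}. The same bound therefore holds for $T(\lambda)=\lambda^\sigma K(\lambda)$.
\end{proof}

\section{Singular value estimates}\label{s4}

In this section and the next, $r=1$. We write
\begin{align*}
\eta=\eta(\lambda):=1+\epsilon-|\im\lambda|,\qquad\Sigma:=\{\lambda\notin\R:\ \tfrac12\leq|\lambda|\leq2,\ \eta(\lambda)>0\}.
\end{align*}

\begin{proposition}\label{ext}
For $\lambda\in\Sigma$ we have $s_k(v\E(\lambda))\lesssim M^{1/2}\exp(-c\sqrt\eta\,k^{1/(d-1)})$.
\end{proposition}

\begin{proof}
1. By the symmetry $\omega\mapsto-\omega$ we may assume $\im\lambda<0$. Put $b:=(d-2+\sigma)/2$ and $T_W(\mu):=\mu^bW\e^{-\I\mu|x|}\E(\mu)$. As in the previous proof,
\begin{align}\label{TW}
\|T_W(\mu)\|\lesssim\|W^2\|_X^{1/2},\qquad\im\mu\leq0.
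\end{align}
Taking $W=\e^{\I\lambda|x|}v$ gives the claim for bounded $k$. Now let $\ell\geq1$ be an integer and $R:=\ell/(40\sqrt\eta)$. Split $\e^{\I\lambda|x|}v=W_0+W_1$ into its parts inside and outside $B_R$. By \eqref{TW},
\begin{align*}
\|T_{W_1}(\lambda)\|\lesssim M^{1/2}\e^{-\eta R}=M^{1/2}\e^{-\sqrt\eta\,\ell/40}.
\end{align*}

2. Let $\Pi$ be the orthogonal projection in $L^2(\mathbb S^{d-1})$ whose kernel consists of the polynomials of degree less than $\ell$. Then $I-\Pi$ has rank $O(\ell^{d-1})$. Taylor's formula for the exponential gives
\begin{align*}
|\e^{-\I\mu|x|}\E(\mu)\Pi g(x)|\lesssim\frac{|\mu x|^\ell}{\ell!}\|g\|_2,\qquad\im\mu\leq0.
\end{align*}
For each choice of $X$ we have $\|W_0\|_2^2\lesssim R^{2b}\|W_0^2\|_X\leq R^{2b}M$. If $|\mu|\leq4\sqrt\eta$, then $|\mu|R\leq\ell/10$, and so
\begin{align*}
\|T_{W_0}(\mu)\Pi\|\lesssim M^{1/2}\ell^b(\e/10)^\ell\lesssim M^{1/2}\e^{-\ell}.
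\end{align*}
If $\eta\geq1/4$, this applies to $\mu=\lambda$. Otherwise $|\im\lambda|>3/4$, and we use \eqref{TW} and \eqref{two} with $a=4\sqrt\eta$. In both cases $\|T_{W_0}(\lambda)\Pi\|\lesssim M^{1/2}\e^{-c\sqrt\eta\,\ell}$. Thus $v\E(\lambda)$ is within $CM^{1/2}\e^{-c\sqrt\eta\,\ell}$ of an operator of rank $O(\ell^{d-1})$.
\end{proof}

\section{Fredholm determinants}\label{s5}

\subsection{Counting zeros}
\begin{lemma}\label{jensen}
Let $F$ be entire and $A,B\geq0$. Suppose that
\begin{align*}
\ln|F(\lambda)|\leq A|\im\lambda|^{-m}+B\eta^{-\frac{d-1}2}\quad(\lambda\in\Sigma),\qquad\max_{|\lambda|=1/2}\ln|F(\lambda)|\geq-A.
\end{align*}
Then $F$ has $O(\epsilon^{-1}A+\epsilon^{-d/2}B)$ zeros in $|\lambda|\leq1$.
\end{lemma}

\begin{proof}
1. Let $u:=(\ln|F|)_+$ and $R:=1+\epsilon/2$. We remove the singularity on the real axis by an argument of Domar \cite{Do}. Let $|\lambda_1|=R$ and $|\im\lambda_1|\leq1/4$. In the disk $|\lambda-\lambda_1|\leq1/4$ we have $u\lesssim(A+B)|\im\lambda|^{-m}$. Let $\delta(\lambda)$ be the distance to its boundary, and suppose that $S:=\max\delta^mu>0$ is attained at $\lambda_*$.

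On the disk of radius $\delta(\lambda_*)/2$ about $\lambda_*$ we have $u\leq2^mS\delta(\lambda_*)^{-m}$. The strip $|\im\lambda|<t\delta(\lambda_*)$ covers at most a fraction $3t$ of this disk. The mean value inequality gives $S\leq3t2^mS+Ct^{-m}(A+B)$. Taking $t$ small, we find $u(\lambda_1)\lesssim A+B$.

2. Since $\eta(R\e^{\I\alpha})\geq\epsilon/2+1-|\sin\alpha|$ and $d\geq3$, it follows that
\begin{align*}
\int_0^{2\pi}u(R\e^{\I\alpha})\,\rd\alpha\lesssim A+\epsilon^{-\frac{d-2}2}B.
\end{align*}
Apply the Poisson--Jensen formula in $|\lambda|<R$ at a point $\lambda_0$ with $|\lambda_0|=1/2$ and $\ln|F(\lambda_0)|\geq-A$. The Green function with pole $\lambda_0$ is at least $c\epsilon$ on the closed unit disk, which gives the claim.
\end{proof}

\subsection{Imaginary part of one sign}
By H\"older's inequality, or directly if $X=\mathcal B$, we have $\|V\|_{L^{d/2}(|x|>\rho)}\lesssim\e^{-\rho}M$ for $\rho\geq1$. Given a small constant $c_0=c_0(d)$, we can thus fix $\rho$ with
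\begin{align}\label{tail}
1\leq\rho\lesssim L,\qquad\|V\|_{L^{d/2}(|x|>\rho)}\leq c_0.
\end{align}

Assume in this subsection that $\im V\leq0$. Put $\lambda_0:=\frac12\e^{\I\pi/4}$, $z_0:=\lambda_0^2=\I/4$, $G:=R_V(\lambda_0)$ and $G_0:=R_0(\lambda_0)$. Then $\|G\|\leq4$ and $G^t=G$. Let $\one_{\rm in}$ and $\one_{\rm out}$ be the indicator functions of $\{|x|<\rho+2\}$ and $\{|x|>\rho+1\}$, and let $v_1:=v\one_{\rm out}$. Choose $\chi\in C_c^\infty(B_{\rho+2})$ equal to $1$ on $B_{\rho+1}$, with $\|\chi\|_{C^2}\lesssim1$. Finally, put $N:=L^d+\int(\re V)_-^{d/2}$.

\begin{lemma}\label{energy}
We have $\|v_1Gv_1\|+\|Gv_1\|_{\fS^m}\lesssim1$ and $\|G_0-G\|_{\fS^m}^m\lesssim N$.
\end{lemma}

\begin{proof}
1. Let $\phi(x):=\min(1,(|x|-\rho)_+)$, $f\in H^{-1}$ and $u:=Gf$. Then
\begin{align*}
\re\langle f,\phi^2u\rangle=\|\nabla(\phi u)\|_2^2-\|u\nabla\phi\|_2^2+\int\re V\,|\phi u|^2.
\end{align*}
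By \eqref{tail} and Sobolev's inequality, $\|\phi u\|_{H^1}\lesssim\|f\|_{H^{-1}}+\|u\|_2$. Hence $\phi G:L^2\to H^1$ has norm $O(1)$, and so does its transpose $G\phi:H^{-1}\to L^2$. Using the inequality again, the same holds for $\phi G\phi:H^{-1}\to H^1$. Since $v_1=\phi v_1$ and $\|v_1\|_d\lesssim1$, Cwikel's bound gives the first claim.

2. Suppose that $s_k(\one_{\rm in}G)>s$, so that $s<4$. Then there is a $k$-dimensional space whose nonzero elements $u=Gf$ satisfy
\begin{align*}
\int\big(|\nabla u|^2+\re V|u|^2\big)=\re\langle f,u\rangle\leq4\|f\|_2^2<4s^{-2}\|\one_{\rm in}u\|_2^2.
\end{align*}
The CLR bound gives $k\lesssim\int(\re V)_-^{d/2}+s^{-d}\rho^d\lesssim s^{-d}N$. As $m>d$, we obtain $\|\one_{\rm in}G\|_{\fS^m}^m\lesssim N$. Steps 1 and 2 also apply to $G_0$.

3. Write $G_0-G=GV\chi G_0+GV(1-\chi)G_0$ and use $GV=I-G(-\Delta-z_0)$ in the first term. This gives
\begin{align*}
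G_0-G=\chi G_0-G\one_{\rm in}(-\Delta-z_0)\chi G_0+Gv_1(1-\chi)v_1G_0.
\end{align*}
Since $\|(-\Delta-z_0)\chi G_0\|\lesssim1$, the second claim follows.
\end{proof}

\begin{proposition}\label{dis}
Let $T(\lambda):=(I+K(\lambda_0))^{-1}(K(\lambda)-K(\lambda_0))$ and $F:=\det(I-(-T)^m)$. Then $F(\lambda_0)=1$ and
\begin{align*}
\ln|F(\lambda)|\lesssim N|\im\lambda|^{-m}+L^d\eta^{-\frac{d-1}2},\qquad\lambda\in\Sigma.
\end{align*}
\end{proposition}

\begin{proof}
1. Define $Y:L^2\oplus L^2\to L^2$ by $Y(f,g):=vG_0f+\one_{\rm out}g$. By \eqref{resid} and the resolvent identity,
\begin{align*}
D:=Y^t(I+K(\lambda_0))^{-1}Y=\begin{pmatrix}G_0-G&Gv_1\\v_1G&\one_{\rm out}-v_1Gv_1\end{pmatrix}.
\end{align*}
By Lemma \ref{energy}, $\|D\|\lesssim1$. If $K(\lambda)-K(\lambda_0)=Y\mathcal A(\lambda)Y^t$, then $T(\lambda)$ and $\mathcal A(\lambda)D$ have the same nonzero eigenvalues. In view of \eqref{weyl}, it suffices to find such an $\mathcal A$ and to bound $\Phi(\mathcal AD)$.

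2. For $\im\lambda>0$ we have $R_0(\lambda)-G_0=G_0A(\lambda)G_0$, where
\begin{align*}
A(\lambda):=(\lambda^2-z_0)+(\lambda^2-z_0)^2R_0(\lambda),\qquad\|A(\lambda)\|\lesssim|\im\lambda|^{-1}.
\end{align*}
Take $\mathcal A(\lambda):=A(\lambda)\oplus0$. Then $\mathcal AD$ involves only the first row of $D$, so Lemma \ref{energy} gives $\Phi(\mathcal AD)\lesssim N|\im\lambda|^{-m}$.

3. We have $v\E(\lambda)=YZ(\lambda)$ with
\begin{align*}
Z(\lambda)g:=\big((-\Delta-z_0)\chi\E(\lambda)g,\ (1-\chi)v\E(\lambda)g\big).
\end{align*}
The first component equals $((\lambda^2-z_0)\chi-\Delta\chi)\E(\lambda)g-2\I\lambda\sum_j(\partial_j\chi)\E(\lambda)(\omega_jg)$. Proposition \ref{ext}, applied to the potentials $\one_{\rm in}$ and $V$, therefore gives
\begin{align*}
s_k(Z(\pm\lambda))\leq\e^{CL}\exp\big(-c\sqrt\eta\,k^{\frac1{d-1}}\big).
\end{align*}
For $\im\lambda<0$, formula \eqref{stone} lets us take $\mathcal A(\lambda):=\mathcal A(-\lambda)+a_d\lambda^{d-2}Z(\lambda)Z(-\lambda)^t$. Step 2 and \eqref{expsum} finish the proof.
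\end{proof}

\subsection{General complex potentials}
\begin{proposition}\label{gen}
Let $F:=\det(I-(-K)^m)$, and let $\Gamma$ be any of the quantities in Theorem \ref{main}(c). Then
\begin{align*}
\ln|F(\lambda)|&\lesssim(1+\Gamma)|\im\lambda|^{-m}+L^d\eta^{-\frac{d-1}2}\quad(\lambda\in\Sigma),\\
\max_{|\lambda|=1/2}\ln|F(\lambda)|&\geq-C(1+\Gamma).
\end{align*}
\end{proposition}

\begin{proof}
1. We have $Q\lesssim1+\Gamma$, where $q=(d+1)/2$ in the Lorentz case. For $\im\lambda>0$ the upper bound follows from \eqref{weyl} and \eqref{kss}. For $\im\lambda<0$ use in addition \eqref{stone}, Proposition \ref{ext} and \eqref{expsum}.

2. For the lower bound, consider the subharmonic function $u(z):=\ln|F(\I/z)|$ in $\re z>0$. Suppose that we have $s_0\in(0,1/4]$, $\Gamma'>0$ and a positive function $\theta$ on $[s_0,4]$ with these properties:
\begin{enumerate}
\item[(A)] $\int_{s_0}^4\theta(s)\frac{\rd s}s\leq\frac12$, and $\theta(s)\lesssim\theta(s')$ for $s\leq s'\leq2s$.
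\item[(B)] For each $s$ there is a splitting $V=V_0+V_1$ such that $\|V_i\|_{q_i}^{q_i}\lesssim\Gamma's^{d+1-2q_i}\theta(s)^{q_i}$, where $q_0,q_1\in(d/2,m]$ are fixed.
\item[(C)] $u(4s_0)\geq-C\Gamma's_0$.
\end{enumerate}
We claim that $\mu:=\sup_{|z|=2}u\geq-C\Gamma'$. We may assume $\mu<0$. Define the harmonic functions
\begin{align*}
g(z):=s_0+\int_{s_0}^4\re\frac{zs}{z+s}\,\theta(s)\frac{\rd s}s,\qquad h(z):=\re z-g(z).
\end{align*}
The kernel $\re\frac{zs}{z+s}$ is positive, and it is at least $|z|/9$ for $|z|\leq s\leq2|z|$. Hence $g(z)\gtrsim|z|\theta(|z|)$ for $s_0\leq|z|\leq2$. For real $z$ the kernel is at most $z$, so $g(4s_0)\leq3s_0$ and $h(4s_0)\geq s_0$.

Let $\Omega:=\{\re z>0,\ |z|<2,\ h>0\}$. On $\overline\Omega$ we have $\re z\geq s_0$ and $\re z\gtrsim|z|\theta(|z|)$. The operators $K$ and $R_0^{1/2}(V_0+V_1)R_0^{1/2}$ have the same nonzero eigenvalues. So \eqref{weyl}, \eqref{kss} and (B), with $s=|z|$, give
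\begin{align*}
u(z)\leq C\sum_{i=0,1}\|V_i\|_{q_i}^{q_i}s^{2q_i-d}\theta(s)^{1-q_i}\leq C\Gamma's\theta(s)\leq C_1\Gamma'g(z),\qquad z\in\overline\Omega.
\end{align*}
At each point of $\partial\Omega$, either $h=0$, or $|z|=2$ and $0\leq h\leq2$. In both cases $u-C_1\Gamma'g\leq\mu h/2$. By the maximum principle this inequality holds at $4s_0\in\Omega$, and (C) gives the claim.

3. If $\|K\|_{\fS^q}\leq1/2$, then $\ln|F|\geq-2\|K\|_{\fS^q}^q$ by Weyl's inequality. With $a:=2q-d$, \eqref{kss} therefore gives
\begin{align}\label{low}
u(s)\geq-CQs^a\qquad\text{if }s>0\text{ and }Qs^a\leq c.
\end{align}
For the three Lebesgue cases take, with a small constant $c$,
\begin{align*}
s_0:=c(1+Q)^{-\frac1a},\quad\mathcal I:=\int_{s_0}^4s^{\frac{a-1}q}\frac{\rd s}s,\quad\theta(s):=\frac{s^{(a-1)/q}}{2\mathcal I},\quad\Gamma':=(1+Q)\mathcal I^q.
\end{align*}
Then (A) holds, and (B) holds with $q_0=q_1=q$ and $V_1=0$. Since $\Gamma's_0\gtrsim(1+Q)s_0^a$, \eqref{low} gives (C). Evaluating $\mathcal I$ for $a<1$, $a=1$ and $a>1$ shows that $\Gamma'\lesssim1+\Gamma$.

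4. In the Lorentz case let $V\neq0$, $q_0:=d/2+1/4$, $q_1:=d$, and
\begin{align*}
\theta(s):=\inf_{V=V_0+V_1}\sum_{i=0,1}s^2(\Gamma's^{d+1})^{-1/q_i}\|V_i\|_{q_i}.
\end{align*}
Then (B) and the second part of (A) are immediate. Define $\alpha\in(0,1)$ by $\frac2{d+1}=\frac{1-\alpha}{q_0}+\frac\alpha{q_1}$, and put $t:=(\Gamma's^{d+1})^{1/q_0-1/q_1}$. Then $\theta(s)=(\Gamma')^{-2/(d+1)}t^{-\alpha}\mathcal K(t,V)$, where $\mathcal K$ is Peetre's functional for $(L^{q_0},L^{q_1})$. Since $(L^{q_0},L^{q_1})_{\alpha,1}=L^{(d+1)/2,1}$ \cite[Thm.~5.3.1]{BL}, property (A) holds with $\Gamma'=C\Gamma$, for every $s_0$. Finally, (C) holds for small enough $s_0$ by \eqref{low} with $q=d$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

By \eqref{resid}, $\|K(\lambda)\|\geq1$ at a resonance. So (a) follows from Proposition \ref{res}.

For (b) and (c), replacing $V$ by $r^{-2}V(\cdot/r)$ reduces matters to $r=1$. This changes $M$ by at most a bounded factor and preserves the other quantities. Complex conjugation of $V$ acts on resonances by $\lambda\mapsto-\overline\lambda$, so in (b) we may assume $\im V\leq0$. Now Lemmas \ref{mult} and \ref{jensen} give (b) when combined with Proposition \ref{dis}, and (c) when combined with Proposition \ref{gen}. Here we use $\epsilon^{-1}\leq\epsilon^{-d/2}$ and $L\geq\ln2$. \qed

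\begin{proof}[Proof of Corollary \ref{cor}]
Let $r=1$. If $q<\infty$, then $Q\leq1$ and we apply (c). If $\|V\|_\infty\leq1$, then $\int|V|^d\lesssim L^d$ by \eqref{tail}, and we apply (c) with exponent $d$. If $M\leq c$, Proposition \ref{res} gives $\|K\|<1$ on the unit circle, and hence in the unit disk.
\end{proof}

\appendix

\section{Proof of Theorem \ref{sharp}(i) and (ii)}

\begin{proof}[Proof of {\rm(i)}]
1. Let $R:=L_0/(10\epsilon)$, $g:=\e^{-2(1-\epsilon/4)R}$ and $V:=g\one_{R<|x|<R+1}$. Then $M\lesssim R^d\e^{L_0/4}$. If the constant in the hypothesis is large, it follows that $L\leq L_0$ and $\|V\|_1+\|V\|_\infty\leq1$, and that $\epsilon R$ is large.

2. Consider spherical harmonics of degree $\ell$, where $\nu:=\ell+(d-2)/2\leq c\sqrt\epsilon R$ with $c$ small. Put $n:=\nu-1/2$. The outgoing solution of $-w''+n(n+1)z^{-2}w=w$ has the form $w(z)=\e^{\I z}\prod_{j=1}^n(1-z_j/z)$. By \cite[\S10.49(iv)]{DLMF},
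\begin{align*}
w(z)w(-z)=\sum_{k=0}^n4^{-k}\binom{2k}k\frac{(n+k)!}{(n-k)!}\,z^{-2k}.
\end{align*}
The $k$th coefficient is at most $\nu^{2k}$. Thus $|w(z)w(-z)-1|\leq1/3$ for $|z|\geq2\nu$, and so $|z_j|<2\nu$. For $|z|\geq4\nu$ we can therefore write
\begin{align}\label{hankel}
w(z)=\e^{\I z+\tau(z)},\qquad|\tau(z)|\lesssim\nu^2/|z|,\qquad|\tau'(z)|\lesssim\nu^2/|z|^2.
\end{align}

3. On each such harmonic, $K(\lambda)$ acts on $L^2(R,R+1)$ with kernel
\begin{align*}
\frac{\I g}{2\lambda}\big[w(\lambda\max(s,t))\,w(-\lambda\min(s,t))-(-1)^nw(\lambda s)w(\lambda t)\big].
\end{align*}
Let $|\lambda+\I|\leq1/2$. By Step 2, the first term defines an operator $K_1$ of norm $O(g)$. The second has rank one. Hence $\lambda$ is a resonance if
\begin{align}\label{rankone}
(-1)^n\frac{\I g}{2\lambda}\big(w(\lambda\,\cdot),(I+K_1)^{-1}w(\lambda\,\cdot)\big)=1.
\end{align}
By \eqref{hankel}, the pairing equals $w(\lambda R)^2\big(\frac{\e^{2\I\lambda}-1}{2\I\lambda}+O(g+\nu^2/R^2)\big)$. The last factor has a bounded holomorphic logarithm. So \eqref{rankone} holds if, for some $j\in\Z$,
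\begin{align*}
\lambda-\lambda_j=\Theta(\lambda),\qquad\lambda_j:=-\I(1-\epsilon/4)+\pi j/R.
\end{align*}
Here $\Theta$ is holomorphic and independent of $j$, and $|\Theta|\leq C(1/R+\nu^2/R^2)<\epsilon/16$.

If $|\pi j/R|\leq\sqrt\epsilon/8$, then $|\lambda_j|\leq1-\epsilon/8$ and $|\lambda_j+\I|\leq3/8$. Rouch\'e's theorem gives a solution within $\epsilon/16$ of $\lambda_j$, and different $j$ give different solutions. Multiplicities add over an orthogonal basis of harmonics, and $\gtrsim(\sqrt\epsilon R)^{d-1}$ basis elements are available. Hence $n_V(1)\gtrsim(\sqrt\epsilon R)^d\gtrsim\epsilon^{-d/2}L_0^d$.

4. Given $\alpha<1$, fix $\epsilon<4(1-\alpha)$ and let $R\to\infty$. Then $\|\e^{2\alpha|\cdot|}V\|_X\to0$, while there are resonances with $1/2\leq|\lambda|\leq1$. So $2$ cannot be replaced by $2\alpha$ in \eqref{free}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Take $r=\epsilon=1$ and $V=-E\one_{[-R,R]^d}$, with $E>1$ fixed and $R\to\infty$. By Dirichlet--Neumann bracketing there are at least $c(E^{d/2}-(E-1)^{d/2}-o(1))R^d$ eigenvalues in $[-1,0)$. On the other hand, $L\leq(4\sqrt d+o(1))R$ and $Q^\beta=o(R^d)$. For large $E$ this contradicts the proposed bound.
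\end{proof}

\section{Proof of Theorem \ref{sharp}(iii)}

In this appendix, the parity of a function on $\R^d$ refers to the map $x\mapsto(-x_1,-x_2,x_3,\dots,x_d)$. Potentials are even, and operators act on odd functions. We write $\lambda=\I\kappa$, $G(\kappa):=R_0(\I\kappa)$ and $x=s\omega$ with $s=|x|$. The $j$th Taylor coefficient of $f$ at $\kappa=0$ is $f_{[j]}$.

\subsection{A two by two determinant}
Let $\varphi_i:=x_i\one_{B_1}$ for $i=1,2$, and $Pu:=\sum_i(\varphi_i,u)\varphi_i$. Call $V$ \emph{regular} if $(-\Delta+V+P)u=0$ has no nonzero odd solution tending to zero at infinity. In that case, by the Fredholm alternative, $(-\Delta+V+P+\kappa^2)^{-1}$ continues holomorphically to a neighborhood of $\kappa=0$. The continuation is
\begin{align}\label{Gt}
\widetilde G=G-G\mathcal TG,\qquad\mathcal T:=(I+(V+P)G\one_B)^{-1}(V+P)=\one_B\mathcal T\one_B,
\end{align}
where $B$ is a centered ball containing $B_1$ and $\supp V$. Put
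\begin{align*}
\psi_i:=\widetilde G\varphi_i,\qquad\sM_{ij}:=\delta_{ij}-(\varphi_i,\psi_j),\qquad F=F^V:=\det\sM.
\end{align*}
The matrix $\sM$ is symmetric, and $F=\det(I-P\widetilde G)$ is a Weinstein--Aronszajn determinant. Wherever $\re\kappa>0$ and $\widetilde G$ is holomorphic, a zero of $F$ is an eigenvalue $-\kappa^2$ of $-\Delta+V$ on odd functions, with the same algebraic multiplicity \cite[Sect.~IV.6]{Ka}.

If $\||W|^{1/2}\widetilde G|W|^{1/2}\|<1$, the Neumann series for the resolvent with potential $V+W$ converges, and
\begin{align}\label{neumann}
\sM^{V+W}_{ij}=\sM_{ij}+\sum_{l\geq0}\big(\psi_i,(-W\widetilde G)^lW\psi_j\big).
\end{align}
The derivative of $F$ in the direction $W$ is therefore $\int Wy\,\rd x$, where
\begin{align*}
y(x,\kappa):=\sM_{22}\psi_1^2-2\sM_{12}\psi_1\psi_2+\sM_{11}\psi_2^2.
\end{align*}

Let $J$ be the set of integers $j\geq0$ that are even or at least $d$, and let $J_N:=J\cap[0,N)$. By \eqref{stone}, the kernel of $G(\kappa)-G(-\kappa)$ is a constant times $\kappa^{d-2}$, plus $O(\kappa^d)$. A constant kernel annihilates odd functions, and $J$ is closed under addition. So only exponents in $J$ occur in the Taylor series of $G$, $\psi_i$, $\sM$, $F$ and $y$.

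Next we expand $y$ at infinity. Define the polynomial $\vartheta$ of degree $(d-1)/2$ by $\vartheta(0)=1$ and $\vartheta(z)\e^{-z}={\rm const}\cdot z^{d/2}K_{d/2}(z)$, where $K_{d/2}$ is Macdonald's function. Write $\psi_i=Gg_i$, where $g_i:=\varphi_i-(V+P)\psi_i$ is odd and compactly supported, and put $t:=1/s$.

By \eqref{kernel}, the kernel of $G$ at $(s\omega,x')$, multiplied by $\e^{\kappa s}s^{(d-1)/2}$, is holomorphic in $(\kappa,t)$ near $0$, uniformly for bounded $x'$. By scaling, its homogeneous part of degree $(d-3)/2+l$ is its Taylor term of degree $l$ in $x'$. The term $l=0$ annihilates $g_i$. The term $l=1$ is a nonzero multiple of $(\omega\cdot x')t^{(d-1)/2}\vartheta(\kappa/t)$. Consequently
\begin{equation}\label{far}
\begin{split}
s^{d-1}y(s\omega,\kappa)&=\e^{-2\kappa s}b(\kappa,1/s,\omega),\\
b(\kappa,t,\omega)&=\mathcal Y(\omega)\,t^{d-1}\vartheta(\kappa/t)^2+O\big((|\kappa|+|t|)^d\big),
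\end{split}
\end{equation}
with $b$ holomorphic in $(\kappa,t)$ near $0$, uniformly in $\omega$. Here
\begin{align*}
\mathcal Y(\omega):=\sum_{i,j}(\operatorname{adj}\sM(0))_{ij}(\omega\cdot p_i)(\omega\cdot p_j),\qquad p_i:=c_d\int x\,g_i(x,0)\,\rd x,\quad c_d\neq0.
\end{align*}

Let $h(z):=\vartheta(z)^2\e^{-2z}=\sum_jh_jz^j$. With $\mathsf D=z\frac{\rd}{\rd z}$, Bessel's equation gives $\mathsf D(\mathsf D^2-d^2)K_{d/2}^2=4z^2(\mathsf D+1)K_{d/2}^2$. Hence
\begin{align*}
j(j-d)(j-2d)h_j=4(j-d-1)h_{j-2}.
\end{align*}
Neither of the functions $h(z)\pm h(-z)$ is a polynomial, so this recursion shows that
\begin{align}\label{hj}
h_j\neq0\quad\text{for odd }j\geq d\text{ and for all }j\geq2d.
\end{align}

\subsection{A degenerate threshold}
\begin{lemma}\label{base}
For every $N\geq2d$ there is a regular $V$ such that $F=O(\kappa^N)$, the functions $y_{[j]}$, $j\in J_N$, are linearly independent, and $\mathcal Y\not\equiv0$.
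\end{lemma}

The independence means that $V\mapsto(F_{[j]})_{j\in J_N}$ is a submersion along some finite-dimensional space of even perturbations in $L^\infty_{\rm comp}$.

\begin{proof}
1. We begin with a radial potential $V_*$, supported in $1\leq s\leq d+3$. On functions $\omega_is^{(1-d)/2}u(s)$, the equation is $u''=(U+\kappa^2)u$ with $U:=V_*+(d^2-1)/(4s^2)$. Let $k:=(d+1)/2$. We prescribe $U=\beta^2$ on the barriers $(2j-1,2j)$, $1\leq j\leq k+1$, and $U=a_j-\pi^2$ on the wells $(2j,2j+1)$, $1\leq j\leq k$. Here $\beta$ is large and $a\in\C^k$ is small.

Let $\phi$ be the solution with $\phi\sim s^{(d+1)/2}$ at $0$. Let $e$ be the solution equal to $s^{(1-d)/2}\vartheta(\kappa s)\e^{-\kappa s}$ for large $s$. Their Wronskian $f(\kappa):=\phi'e-\phi e'$ has exponents in $J$. As $\beta\to\infty$, the transfer matrix of a barrier divided by $\beta\sinh\beta$ tends to $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Hence, uniformly for small $(a,\kappa)$,
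\begin{align*}
\frac{f(\kappa)}{(\beta\sinh\beta)^{k+1}}\to\phi(1)\,e(d+3)\prod_{j=1}^k\frac{\sin\sqrt{\pi^2-a_j-\kappa^2}}{\sqrt{\pi^2-a_j-\kappa^2}}.
\end{align*}
The limit is $\prod_j(a_j+\kappa^2)$ times a nonvanishing function, so it is $O(\kappa^d)$ exactly when $a=0$. Its coefficients of orders $0,2,\dots,d-1$ thus define a holomorphic map of $a\in\C^k$ into $\C^k$ with an isolated zero. Such a zero persists under small perturbations. For large $\beta$ we can therefore choose $a=o(1)$ with $f=O(\kappa^d)$. In particular there are decaying zero-energy solutions $\Psi_i$, equal to $x_i$ on $B_1$.

2. We check that $V_*$ is regular for large $\beta$. Compactness and Wirtinger's inequality give
\begin{align*}
\int_1^{d+3}|u'|^2+\beta^2\int_{\rm barriers}|u|^2\geq(\pi^2-o(1))\int_{\rm wells}|u|^2.
\end{align*}
For harmonics of degree at least $2$, the function $U$ is increased by at least $s^{-2}$. The real part of the quadratic form is then positive, so there is no decaying solution. In degree $1$, pairing $(-\Delta+V_*+P)u=0$ with $\Psi_i$ gives $(\varphi_i,u)=0$. Then $u$ is a combination of $\Psi_1,\Psi_2$, and so $u=0$.

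Fix such a $\beta$. By symmetry $\sM=m_*(\kappa)I$, and $(-\Delta+V_*+\kappa^2)\psi_i=m_*\varphi_i$. For $s>1$ we have $\psi_i=c(\kappa)\omega_is^{(1-d)/2}e$. Here $c(0)\neq0$, because $\psi_i=\Psi_i/(\varphi_i,\Psi_i)$ at $\kappa=0$. In particular $p_1,p_2$ are linearly independent. Green's formula with $\omega_is^{(1-d)/2}\phi$ shows that $m_*$ is a holomorphic multiple of $f$. Thus $m_*=O(\kappa^d)$.

3. The functions $(e^2)_{[j]}$, $j\in J$, are linearly independent on $(1,\infty)$. Indeed, they equal $h_js^{j+1-d}$ for large $s$, so by \eqref{hj} a linear relation can involve only even $j$. On $(1,2)$ we have $e=\alpha_+(\kappa)\e^{\mu s}+\alpha_-(\kappa)\e^{-\mu s}$, where $\mu=\sqrt{\beta^2+\kappa^2}$. Choose a sign with $\alpha_\pm(0)\neq0$. The coefficient of $\e^{\pm2\beta s}$ in $(e^2)_{[2l]}$ is then a polynomial in $s$ of degree exactly $l$. So the relation is trivial.

It follows that the functions $(\psi_i\psi_{i'})_{[j]}$, with $i\leq i'$ and $j\in J_{2d}$, are independent. By \eqref{neumann}, the corresponding coefficients of $\sM$ define a submersion near $V_*$. Hence there is a regular $V$ close to $V_*$, at which this map is still a submersion, such that
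\begin{align*}
\sM=m_*(\kappa)I+t\begin{pmatrix}1&\I\\\I&-1\end{pmatrix}+O(\kappa^{2d})
\end{align*}
for a small $t\neq0$. Then $F=m_*^2+O(\kappa^{2d})=O(\kappa^{2d})$. Since $\sM_{22}(0)\neq0$, varying the coefficients of $\sM_{11}$ alone shows that $(F_{[j]})_{j\in J_{2d}}$ is a submersion at $V$. Finally $\mathcal Y\not\equiv0$, because $\sM(0)\neq0$ and $p_1,p_2$ remain independent. This proves the case $N=2d$.

4. Suppose that $V$ has the stated properties for some $N\geq2d$. Choose an affine family $V_a$ through $V_0=V$ such that $a\mapsto(F^{V_a}_{[j]})_{j\in J_N}$ has invertible differential at $0$. Put
\begin{align*}
W(x):=\overline{\mathcal Y(\omega)}\one_{1<s<2},\qquad W_S(x):=S^{d-2-N}W(x/S),\qquad S\to\infty.
\end{align*}
Let $a$ be small, $t$ bounded and $|\kappa|\leq1/S$. For the potential $V_a$, \eqref{kernel} and \eqref{Gt} give $\|\one_{B_{2S}}\widetilde G\one_{B_{2S}}\|=O(S^2)$. Also $\psi_i=O(S^{1-d})$ on $\supp W_S$. So the series \eqref{neumann} for $tW_S$ has first term $O(S^{-N})$ and ratio $O(S^{d-N})$. By \eqref{far}, uniformly for $|z|\leq1$,
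\begin{align*}
S^N\big(F^{V_a+tW_S}-F^{V_a}\big)(z/S)\to t\int W(x)\,s^{2-2d}\,\mathcal Y^{V_a}(\omega)\,h(zs)\,\rd x.
\end{align*}
By Cauchy's formula, the map $(a,t)\mapsto(F^{V_a+tW_S}_{[j]})_{j\in J_{N+1}}$ converges locally uniformly to
\begin{align*}
\big((F^{V_a}_{[j]})_{j\in J_N},\ F^{V_a}_{[N]}+t\,c_1(a)\big),\qquad c_1(a):=h_N\int Ws^{N+2-2d}\mathcal Y^{V_a}\,\rd x.
\end{align*}
By \eqref{hj}, $c_1(0)\neq0$. The limit thus has a nondegenerate zero with $a=0$. For large $S$ the map itself has a nondegenerate zero $(a_S,t_S)$, with $a_S\to0$ and $t_S$ bounded. The shell $\supp W_S$ contributes $O(S^{d-N})$ to $p_i$, and $\sM(0)$ and $\psi_i|_B$ converge to those of $V$. So $\mathcal Y\not\equiv0$ persists, and $V_{a_S}+t_SW_S$ has the stated properties for $N+1$.
\end{proof}

\subsection{The linearized problem}
Fix $\eta\in(0,1)$, and fix $V$ from Lemma \ref{base}, with $N$ large depending on $d$ and $\eta$. From now on, constants may depend on $V$, $N$ and $\eta$, except that $A$, $C_d$ and $C_0$ depend only on $d$. For large integers $n$ set
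\begin{align*}
\gamma:=n^{-1-\eta},\qquad\delta:=n\gamma=n^{-\eta},\qquad\rho:=16n/\gamma\leq16n^3.
\end{align*}

Expand a polynomial of degree less than $n$ in Laguerre polynomials, $\phi(s)=\sum_{j<n}\alpha_j\mathsf L_j(4\gamma s)$, and put $\|\phi\|:=\sum_j|\alpha_j|$. We have $|\mathsf L_j(x)|\leq\e^{x/2}$ for $x\geq0$, and $\mathsf L_j'=-\sum_{i<j}\mathsf L_i$. Hence
\begin{align}\label{markov}
|\phi^{(i)}(s)|\leq(4\delta)^i\e^{2\gamma s}\|\phi\|,\qquad s\geq0.
\end{align}
Orthonormality gives $\|\phi\|^2\leq4\gamma n\int_0^\infty|\phi|^2\e^{-4\gamma s}\,\rd s$. For $x\geq64n$ we have $|\mathsf L_j(x)|\leq\e^{2\sqrt{jx}}\leq\e^{x/4}$, so the part $s>\rho$ of the integral can be absorbed. Thus
\begin{align}\label{sup}
\|\phi\|\lesssim n\sup_{0\leq s\leq\rho}\e^{-2\gamma s}|\phi(s)|.
\end{align}

Define $\Lambda_\phi f:=\sum_j(-2)^{-j}\phi^{(j)}(0)f_{[j]}$. Then
\begin{align}\label{Lam}
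\Lambda_\phi(\kappa^i\e^{-2\kappa s})=(-2)^{-i}\phi^{(i)}(s).
\end{align}
Introduce the variable $\zeta$ by $\kappa=2\gamma\zeta/(1-\zeta)$, and let $\mathcal D:=\{|\zeta|\leq1-1/n\}$. On $\mathcal D$ we have $\re\kappa>-\gamma$ and $|\kappa|\leq2\delta$. For $\phi=\mathsf L_j(4\gamma\,\cdot)$, the number $\Lambda_\phi f$ is the coefficient of $\zeta^j$ in $f/(1-\zeta)$. Indeed, for $f=\e^{-2\kappa s}$ this is the generating function of the $\mathsf L_j$, and these exponentials span all jets. Cauchy's estimate gives
\begin{align}\label{cauchy}
|\Lambda_\phi f|\lesssim n\|\phi\|\sup_{\mathcal D}|f|.
\end{align}

\begin{lemma}\label{dual}
Let $\mathcal P:=\operatorname{span}\{s^j:j\in J_n\}$. For large $n$ and all $\phi\in\mathcal P$,
\begin{align*}
\|\phi\|\lesssim n^{C_0}\tau,\qquad\tau:=\int_{B_\rho}\e^{-2\gamma|x|}|\Lambda_\phi y(x,\cdot)|\,\rd x.
\end{align*}
\end{lemma}

\begin{proof}
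1. Put $E:=\tau+\delta^N\|\phi\|$. Fix a ball on which the $y_{[j]}$, $j\in J_N$, are independent. On this ball $\|y_{[j]}\|_{L^1}\leq C^{j+1}$, so by \eqref{markov} the terms $j\geq N$ of $\Lambda_\phi y$ contribute $O(\delta^N\|\phi\|)$. Independence and $\phi\in\mathcal P$ give $|\phi^{(j)}(0)|\lesssim E$ for all $j<N$. By Taylor's formula and \eqref{markov}, for each fixed $s_0$,
\begin{align}\label{data}
|\phi^{(j)}(s)|\leq C_{s_0}E,\qquad0\leq s\leq s_0,\quad j\leq N.
\end{align}

2. Let $k:=d-1$ and $[f]:=\int_{s_0}^\rho|f(s)|s^{-A}\e^{-2\gamma s}\,\rd s$, where $A\geq2$ and $s_0\geq1$ are to be chosen. Integrate \eqref{far} against $\overline{\mathcal Y}/\|\mathcal Y\|_2^2$ over the sphere. The result has the form $\e^{-2\kappa s}\sum_ib_i(1/s)\kappa^i$. For large $s$ we have
\begin{align*}
|b_k|\geq1/C_d,\qquad|b_i|\leq C_ds^{i-k}\quad(i<k),\qquad|b_i|\leq C^{i}\quad(i>k).
\end{align*}
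Apply $\Lambda_\phi$, and use \eqref{Lam} and \eqref{markov}. For large $s_0$ we get
\begin{align}\label{ode}
[\phi^{(k)}]\leq C_d\sum_{i<k}[s^{i-k}\phi^{(i)}]+C\sum_{k<i<N}[\phi^{(i)}]+CE,
\end{align}
with $C_d$ and $C$ independent of $A$ and $s_0$.

3. For $l\geq1$, the bound $|f(s)|\leq|f(s_0)|+\int_{s_0}^s|f'|$ and Fubini's theorem give $[s^{-l}f]\leq A^{-1}(|f(s_0)|+[s^{1-l}f'])$. Iterating this and using \eqref{data}, we find
\begin{align*}
[s^{i-k}\phi^{(i)}]\leq A^{-1}[\phi^{(k)}]+C_{s_0}E,\qquad i<k.
\end{align*}
Fix $A$, depending only on $d$, so that the first term on the right of \eqref{ode} is at most $\frac14[\phi^{(k)}]+C_{s_0}E$.

Next divide $[s_0,\rho]$ into intervals of length between $s_0/2$ and $s_0$. If $\gamma s_0\leq1$, the weight varies by a factor of at most $2^A\e^2$ on each of them. The $L^1$ interpolation inequality for intermediate derivatives, applied on each interval, gives
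\begin{align*}
[\phi^{(i)}]\leq Cs_0^{k-i}[\phi^{(k)}]+Cs_0^{N-i}[\phi^{(N)}],\qquad k<i<N,
\end{align*}
with $C$ independent of $s_0$. By \eqref{markov}, $[\phi^{(N)}]\lesssim E$. Fixing $s_0$ large, we conclude from \eqref{ode} that $[\phi^{(k)}]\lesssim E$.

4. Taylor's formula at $s_0$ and \eqref{data} now give $\e^{-2\gamma s}|\phi(s)|\lesssim\rho^{A+k}E$ for $s\leq\rho$. By \eqref{sup}, $\|\phi\|\lesssim n^{C_0}(\tau+n^{-\eta N}\|\phi\|)$ with $C_0:=1+3(A+k)$. The last term is absorbed if $\eta N>C_0$.
\end{proof}

\subsection{Construction of the tail}
Let $\mathcal X$ be the space of bounded even functions supported in $B_\rho$, with norm $\|\e^{2\gamma|\cdot|}W\|_\infty$. Let $\mathcal J$ be the space of jets $(f_{[j]})_{j\in J_n}$, normed as the dual of $(\mathcal P,\|\cdot\|)$ under the pairing $\Lambda_\phi f$. Let $\mathcal F(W)\in\mathcal J$ be the jet of $F^{V+W}$.

Put $w:=\e^{-\gamma|x|}\one_{B_\rho}$. By \eqref{kernel}, Schur's test and \eqref{Gt}, both $\|w\widetilde Gw\|$ and $\|w\psi_i\|_2$ are $O(\rho^{2d})$ on $\mathcal D$. So for $\|W\|_{\mathcal X}\leq\rho^{-4d}$ the series \eqref{neumann} converges, and $F^{V+W}=O(1)$ on $\mathcal D$. By \eqref{cauchy}, $\mathcal F$ is holomorphic and $O(n)$ on this ball. Cauchy's estimate gives
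\begin{align}\label{lip}
\|\mathcal F'(W)-\mathcal F'(0)\|\lesssim n\rho^{8d}\|W\|_{\mathcal X},\qquad\|W\|_{\mathcal X}\leq\rho^{-4d}/4.
\end{align}
Since $y$ is even, the quantity $\tau$ in Lemma \ref{dual} is the norm of the functional $\Lambda_\phi\mathcal F'(0)$ on $\mathcal X$. By duality, each $g\in\mathcal J$ has a preimage $\mathcal S(g)$ under $\mathcal F'(0)$ of norm $O(n^{C_0}\|g\|)$.

As a target take
\begin{align*}
f:=\delta^N\zeta^d\Big(\frac{\zeta-1/8}2\Big)^{\lfloor n/4\rfloor}.
\end{align*}
It is $O(\kappa^d)$, so its exponents lie in $J$. Both $f$ and $F^V$ are $O(\delta^N)$ on $\mathcal D$, and therefore $\|f-\mathcal F(0)\|_{\mathcal J}\lesssim n^{1-\eta N}$. Define
\begin{align*}
W_0:=0,\qquad W_{l+1}:=W_l+\mathcal S(f-\mathcal F(W_l)).
\end{align*}
We require $\eta N>2C_0+24d+2$, which is possible because $C_0$ does not depend on $N$. For large $n$, induction and \eqref{lip} show that $\|W_l\|_{\mathcal X}\lesssim n^{C_0+1-\eta N}$ and that $\|f-\mathcal F(W_l)\|_{\mathcal J}$ is at least halved at each step. So $W_l\to W$, where $\|W\|_{\mathcal X}\leq\rho^{-4d}$ and $F^{V+W}-f=O(\zeta^n)$.

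This difference is $O(1)$ on $|\zeta|\leq3/4$. By Schwarz's lemma it is $O(4^{-n})$ on $|\zeta|\leq3/16$. On the circle $|\zeta-1/8|=1/16$ we have $|f|\geq n^{-\eta N}16^{-d}2^{-5n/4}$, which is larger for large $n$. By Rouch\'e's theorem, $F^{V+W}$ has $\lfloor n/4\rfloor$ zeros inside this circle. At these zeros $\re\kappa>0$ and $|\kappa|\leq\gamma/2$.

With $r:=\gamma/2$ we conclude that, for large $n$,
\begin{align*}
n_{V+W}(r)\geq\lfloor n/4\rfloor\geq r^{\eta-1}.
\end{align*}
Since $V$ is fixed and $|W|\leq\rho^{-4d}\e^{-4r|x|}\one_{B_\rho}$, the potential $V+W$ satisfies the pointwise bound in Theorem \ref{sharp}(iii). \qed

\end{document}
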